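\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[A hyperbolic free boundary problem for membranes]
{A hyperbolic free boundary problem for electrostatically actuated membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary model of a microelectromechanical system (MEMS) whose movable electrode is a membrane with inertia and without bending stiffness. The deflection obeys a wave equation driven by the squared trace of the electric field, and the potential is harmonic below the membrane. We show that the electrostatic force is a nonlinear operator of order one, although the region between the electrodes has edges. This yields local well-posedness for one- and two-dimensional membranes, on every smooth domain and for every aspect ratio. In the presence of damping, small voltages give global solutions. Above a voltage threshold that does not depend on the initial state, all solutions have a finite life span. As the aspect ratio tends to zero, the solutions converge to those of the hyperbolic MEMS equation, and the optimal threshold converges to the classical pull-in voltage.
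\end{abstract}

\maketitle

\section{Introduction}

The basic element of many electrostatic microelectromechanical systems (MEMS) is a capacitor with one fixed and one deformable electrode. A voltage pulls the deformable electrode towards the fixed one, and the attraction increases as the gap narrows. If the voltage is too high, the device has no stable operating regime. This is the pull-in instability. Inertia matters here, since a moving electrode can overshoot an equilibrium. We refer to \cite{PB,LWsurvey} for the modeling.

Let $D\subset\R^d$, $d\in\{1,2\}$, be a bounded domain with smooth boundary. In dimensionless variables the fixed electrode is $D\times\{-1\}$, and the deformable one is a membrane given by the graph of $u(t,\cdot)>-1$. The deflection $u$ satisfies
\begin{gather}
\partial_t^2u+\nu\,\partial_tu-\Delta u=-\lambda\,g_\e(u)\,,\qquad x\in D\,,\quad t>0\,,\label{u}\\
u|_{\partial D}=0\,,\qquad u(0)=u^0\,,\qquad \partial_tu(0)=u^1\,.\label{ic}
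\end{gather}
The electrostatic force on a membrane with deflection $v$ is
\begin{equation}\label{g}
g_\e(v)(x):=\big(\e^2|\nabla_x\psi_v|^2+|\partial_z\psi_v|^2\big)(x,v(x))\,,
\end{equation}
where the potential $\psi_v$ is defined in $\Omega(v):=\{(x,z)\,;\,x\in D,\ -1<z<v(x)\}$ by
\begin{equation}\label{psi}
\e^2\Delta_x\psi_v+\partial_z^2\psi_v=0\ \text{ in }\Omega(v)\,,\qquad
\psi_v=\frac{1+z}{1+v(x)}\ \text{ on }\partial\Omega(v)\,.
\end{equation}
Here $\e>0$ is the aspect ratio, $\lambda>0$ is proportional to the square of the voltage, and $\nu\ge0$ measures the damping. The customary form $\gamma^2\partial_t^2u+\partial_tu$ of the time derivatives corresponds to $\nu=1/\gamma$ after a change of the time unit.

For $\e=0$ the potential is explicit, and \eqref{u} becomes the hyperbolic MEMS equation
\begin{equation}\label{u0}
\partial_t^2u_0+\nu\,\partial_tu_0-\Delta u_0=-\frac{\lambda}{(1+u_0)^2}\,,
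\end{equation}
whose study goes back to \cite{CL,Smith}, see also \cite{Flores}. For $\e>0$, the available theory of the evolution relies on a smoothing mechanism. Without inertia the equation for $u$ is parabolic. For $d=1$, well-posedness, finite time singularities, and the limit $\e\to0$ are then treated in \cite{ELW,LWrev}. With a bending term $\beta\Delta^2u$, well-posedness is known for $d=1$ with or without inertia \cite{LWbend}, and for $d=2$ without inertia \cite{LW3d,Nik}. The limit $\e\to0$ with bending is studied in \cite{LWvar}.

The membrane with inertia is the case simulated in \cite{FS}, but we know of no existence result for it, even for $d=1$. The obstacle is a loss of derivatives. The wave equation gains one derivative, while the estimates for $g_\e$ in \cite{ELW,LWbend} lose more than $3/2$. Moreover, it is pointed out in \cite[Sect.~1.2]{LWbend} that the known proof of finite time singularities could not be extended to models with inertia, one difficulty being the absence of an upper bound on $u$. In this paper we settle both questions for \eqref{u}-\eqref{psi}, and we derive \eqref{u0} from this system.

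\medskip

Let $A$ be the Dirichlet realization of $-\Delta$ in $L^2(D)$. For $\theta\in\R$, let $X_\theta$ be the associated Hilbert space with norm $\|w\|_\theta:=\|A^{\theta/2}w\|_{L^2(D)}$. Then $X_\theta=H^\theta(D)$ for $-1\le\theta<1/2$, and $X_\theta=\{w\in H^\theta(D)\,;\,w|_{\partial D}=0\}$ for $1/2<\theta<5/2$, see \cite{Triebel}. From now on we assume
\begin{equation}\label{data}
1+\frac d2<s<\frac52\,,\qquad (u^0,u^1)\in X_s\times X_{s-1}\,,\qquad \min u^0>-1\,.
\end{equation}
A \emph{solution} on an interval $J$ is a function
\begin{equation}\label{class}
u\in C(J,X_s)\cap C^1(J,X_{s-1})\cap C^2(J,X_{s-2})\,,\qquad u>-1\,,
\end{equation}
which satisfies \eqref{ic} and, in $X_{s-2}$, equation \eqref{u}.

\begin{thm}[{\bf Local Well-Posedness}]\label{T1}
Let $\e,\lambda>0$ and $\nu\ge0$, and assume \eqref{data}.
\begin{itemize}
\item[(i)] Problem \eqref{u}-\eqref{psi} has a unique maximal solution $u$, defined on an interval $[0,T_m^\e)$. For each $t$, the potential $\psi_{u(t)}$ belongs to $H^2\cap W^{1,\infty}(\Omega(u(t)))$.
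\item[(ii)] If $T_m^\e<\infty$, then $\liminf_{t\to T_m^\e}\min u(t)=-1$, or $\limsup_{t\to T_m^\e}\|u(t)\|_r=\infty$ for every $r\in(1+d/2,s]$.
\item[(iii)] If $T<T_m^\e$ and $(u_k^0,u_k^1)\to(u^0,u^1)$ in $X_s\times X_{s-1}$, then the corresponding solutions $u_k$ exist on $[0,T]$ for large $k$, and $(u_k,\partial_tu_k)\to(u,\partial_tu)$ in $C([0,T],X_s\times X_{s-1})$.
\end{itemize}
\end{thm}

Both bounds on $s$ are natural. The lower one ensures that the membrane is a Lipschitz graph. For $s>5/2$, equation \eqref{u} would force $\Delta u^0=\lambda g_\e(u^0)$ on $\partial D$, which fails for a flat membrane. We do not assume that $D$ is convex, nor do we restrict the angle at which the membrane meets its support.

The proof, given in Section~\ref{S2}, rests on the fact that $g_\e$ loses only one derivative (Proposition~\ref{P}). An analogous property of the Dirichlet-Neumann operator is familiar from water waves, and we flatten the domain by a smoothing extension of the graph as in \cite{Lannes}. In our setting the domain has an edge with a variable, possibly obtuse, angle. We obtain the estimate by interpolating between an $H^2$-bound for the linearized potential and a weak bound that comes from the Rellich identity.

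\medskip

The next theorem describes the influence of the voltage.

\begin{thm}[{\bf Global Existence and Finite Time Singularities}]\label{T2}
Let $\e>0$ and assume \eqref{data}.
\begin{itemize}
\item[(i)] Let $\nu>0$. Suppose that the solution $u_{\rm lin}$ of \eqref{u}-\eqref{ic} with $\lambda=0$ stays above $-1$ for all $t\ge0$, as is the case for $u^0=u^1=0$. If $\lambda$ is sufficiently small, then $T_m^\e=\infty$, and $u(t)$ converges exponentially in $X_s$ to a steady state.
\item[(ii)] There is $\lambda^*$, depending only on $D$ and $\e$, such that $T_m^\e<\infty$ for all $\lambda\ge\lambda^*$, all $\nu\ge0$, and all initial values.
\end{itemize}
\end{thm}

Part (ii) is proved in Section~\ref{S3} by the eigenfunction method \cite{Kaplan}. It requires a lower bound for the force that involves neither the slope nor the maximum of the membrane. As in \cite[Sect.~3]{ELW}, we use a multiplier which is a weight in $x$ times a nonlinear function of the potential, together with H\"older's inequality along vertical lines. We apply this multiplier to the Maxwell stress instead of Laplace's equation, and no derivative of $u$ then appears in the estimate. Other slope-independent consequences of the Rellich identity can be found in \cite{AA}. We do not determine which of the two alternatives in Theorem~\ref{T1}(ii) occurs.

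\medskip

The constants in our estimates for $g_\e$ remain bounded as $\e\to0$. This allows us to justify \eqref{u0} on every time interval that precedes touchdown.

\begin{thm}[{\bf Small Aspect Ratio Limit}]\label{T3}
Let $\lambda>0$ and $\nu\ge0$, and assume \eqref{data} with $s\ge2$. Let $u_0\in C([0,T],X_2)\cap C^1([0,T],X_1)$ solve \eqref{u0}, \eqref{ic} with $u_0>-1$. Then there is $C>0$ such that, for all small $\e$, the solution $u_\e$ of \eqref{u}-\eqref{psi} exists on $[0,T]$ and
\begin{equation}\label{rate}
\|u_\e(t)-u_0(t)\|_1+\|\partial_tu_\e(t)-\partial_tu_0(t)\|_0\le C\e\,,\qquad t\in[0,T]\,.
\end{equation}
\end{thm}

Finally, we identify the best threshold in Theorem~\ref{T2}(ii) as $\e\to0$. Let $\lambda_0\in(0,\infty)$ be the classical pull-in voltage, that is, the supremum of all $\lambda$ for which \eqref{u0} has a steady state vanishing on $\partial D$.

\begin{thm}[{\bf Limit of the Threshold}]\label{T4}
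\begin{itemize}
\item[(i)] There are $K,\e_0>0$, depending only on $D$, such that $T_m^\e<\infty$ for all $\nu\ge0$ and all initial values, provided that $\e<\e_0$ and $\lambda\ge\lambda_0+K\e^2|\log\e|$.
\item[(ii)] If $0<\lambda<\lambda_0$ and $\e$ is sufficiently small, then \eqref{u}-\eqref{psi} has a steady state.
\end{itemize}
Hence the supremum of the voltages that admit a global solution converges to $\lambda_0$ as $\e\to0$.
\end{thm}

The same conclusion follows for the supremum of the voltages that admit a steady state, in agreement with the computations in \cite{FS}. The threshold for the particular initial state $u^0=u^1=0$ is a different quantity, which is found there to be smaller. Theorems~\ref{T3} and~\ref{T4} are proved in Section~\ref{S4}.

\section{Well-Posedness: Proof of Theorem~\ref{T1} and Theorem~\ref{T2}($\mathrm{i}$)}\label{S2}

Put $n:=d+1$ and let $\mu_1$ be the first eigenvalue of $A$. To keep track of $\e$ we use the norms
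$$
|w|_\theta:=\|(1+\e^2A)^{\theta/2}w\|_{L^2(D)}\,,
$$
which are equivalent to $\|w\|_\theta$ for fixed $\e$. Given $r\in(1+d/2,5/2)$ and $\kappa\in(0,1)$, the set
$$
S_r(\kappa):=\big\{v\in X_r\,;\ \kappa<1+v<1/\kappa\text{ in }\overline D\,,\ \ \e\|v\|_r<1/\kappa\big\}
$$
is open and convex in $X_r$ and contains $0$. Whenever it is used, $\kappa$ is taken so small that $\e\le1/\kappa$.

\begin{prop}\label{P}
For $v\in S_r(\kappa)$, problem \eqref{psi} has a unique solution $\psi_v\in H^2\cap W^{1,\infty}(\Omega(v))$, and $g_\e\in C^1(S_r(\kappa),L^1(D))$. For $|\sigma|<1/2$ there is a constant $L$, depending only on $D$, $r$, $\kappa$, and $\sigma$, such that
\begin{align}
|g_\e'(v)w|_\sigma&\le L\,|A^{1/2}w|_\sigma\,,&&v\in S_r(\kappa)\,,\ w\in X_r\,,\label{der}\\
|g_\e(v_1)-g_\e(v_2)|_\sigma&\le L\,|A^{1/2}(v_1-v_2)|_\sigma\,,&&v_1,v_2\in S_r(\kappa)\,,\label{lip}\\
\|g_\e(v)-(1+v)^{-2}\|_0&\le L\,\e\,\|v\|_2\,,&&v\in S_r(\kappa)\cap X_2\,.\label{cons}
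\end{align}
\end{prop}

Until the end of the proof of this proposition, $v\in S_r(\kappa)$ is fixed and $C$ denotes constants with the same dependence as $L$. We replace $x$ by $x/\e$ and keep the names of all functions. Then $D$ becomes $G:=\e^{-1}D$, and $\psi=\psi_v$ is harmonic in $\Omega:=\{x\in G,\ -1<z<v(x)\}$. The operator $\e^2A$ becomes the Dirichlet Laplacian $\Lambda^2$ of $G$, and $\e^{-d/2}|w|_\theta$ becomes
$$
\|w\|_{Y_\theta}:=\|(1+\Lambda^2)^{\theta/2}w\|_{L^2(G)}\,.
$$
Since $\e\le1/\kappa$, the boundary of $G$ can be straightened in balls of a fixed radius by charts with uniformly bounded derivatives. Therefore the constants in the embedding, trace, extension, and local elliptic estimates below do not depend on $\e$.

Let $Q:=G\times(0,1)$ and $Q_t(P):=Q\cap B_t(P)$. For a small $\delta>0$ we define
$$
(Ew)(\cdot,y):=y\,e^{-\delta(1-y)\Lambda}w\,,\qquad Z:=y-1+Ev\,.
$$
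The function $Ew$ equals $w$ on the top of $Q$ and vanishes on the rest of $\partial Q$. Because $\int_0^1e^{-2\delta(1-y)\xi}\,\rd y\le C(\delta)/(1+\xi)$ for $\xi\ge0$, the spectral theorem gives
\begin{equation}\label{E}
\|Ew\|_{H^{1+j}(Q)}\le C(\delta)\,\|w\|_{Y_{j+1/2}}\,,\qquad j=0,1\,.
\end{equation}
To estimate $Z$, consider $V(\cdot,t):=e^{-tA^{1/2}}v$ in the original variables. By the spectral theorem again, $V$ lies in
$$
L^2(\R_+,X_{r+1/2})\cap H^{r+1/2}(\R_+,L^2(D))\subset H^{r+1/2}(D\times\R_+)\,,
$$
with norm at most $C\|v\|_r$. As $r+1/2>1+n/2$, there is $p>n$ such that
$$
\e\,\|V\|_{W^{1,\infty}(D\times\R_+)}+\e\,\|V\|_{W^{2,p}(D\times\R_+)}\le C_0\,,
$$
where $C_0$ depends only on $D$, $r$, and $\kappa$. Now $Ev(x,y)=yV(\e x,\e\delta(1-y))$. It follows that $|\partial_yZ-(1+v)|\le C_0\delta$, and we fix $\delta:=\kappa/(2C_0)$. It also follows that $|D^2Z|\le C(\e|\nabla V|+\e^2|D^2V|)$. The first term is bounded, and the norm of the second in $L^p(Q)$ is at most $C\e^{1-n/p}$. With $\alpha:=1-n/p$ we thus have
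\begin{equation}\label{Z}
\partial_yZ\ge\frac\kappa2\,,\qquad \|\nabla Z\|_{C^\alpha(\overline Q)}+\sup_{P\in\overline Q}\|D^2Z\|_{L^p(Q_1(P))}\le C\,.
\end{equation}
Applying the inequalities of H\"older and Gagliardo-Nirenberg in small balls and summing, we deduce that, for each $\tau>0$,
\begin{equation}\label{Zm}
\|\,|D^2Z|\,h\|_{L^2(Q)}\le\tau\|\nabla h\|_{L^2(Q)}+C(\tau)\|h\|_{L^2(Q)}\,,\qquad h\in H^1(Q)\,.
\end{equation}

By \eqref{Z}, the map $\Theta(x,y):=(x,Z(x,y))$ is a $C^{1,\alpha}$-diffeomorphism of $\overline Q$ onto $\overline\Omega$, with uniform bounds. For $\phi:=\psi\circ\Theta$, problem \eqref{psi} reads
\begin{equation}\label{phi}
\dv(a\nabla\phi)=0\ \text{ in }Q\,,\qquad \phi=y\ \text{ on }\partial Q\,,
\end{equation}
where
$$
a:=\begin{pmatrix}\partial_yZ\ I_d&-\nabla_xZ\\ -(\nabla_xZ)^{\top}&(1+|\nabla_xZ|^2)/\partial_yZ\end{pmatrix}.
$$
This matrix is uniformly elliptic and uniformly H\"older continuous, and $|\nabla a|\le C|D^2Z|$.

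\begin{lem}\label{L1}
The operator $f\mapsto\dv(a\nabla f)$ is an isomorphism from $H^2\cap H_0^1(Q)$ onto $L^2(Q)$, and $\|f\|_{H^2(Q)}\le C\|\dv(a\nabla f)\|_{L^2(Q)}$.
\end{lem}

\begin{proof}[{\bf Proof}]
On a bounded convex domain one has $\|D^2f\|_{L^2}\le\|\Delta f\|_{L^2}$ for $f\in H^2\cap H_0^1$, see \cite[Chap.~3]{Grisvard}. Linear maps preserve convexity, so the same holds, up to a constant, for elliptic operators with constant coefficients. Once $\partial G$ is straightened, $Q$ coincides locally with a box. A partition of unity at a small fixed scale and freezing of the coefficients therefore give
$$
\|f\|_{H^2(Q)}\le C\big(\|a:D^2f\|_{L^2(Q)}+\|f\|_{H^1(Q)}\big)\,,\qquad f\in H^2\cap H_0^1(Q)\,.
$$
We have $|a:D^2f-\dv(a\nabla f)|\le C|D^2Z||\nabla f|$, and this term is absorbed by means of \eqref{Zm}. The energy estimate and Poincar\'e's inequality in $y$ bound $\|f\|_{H^1(Q)}$ by $C\|\dv(a\nabla f)\|_{L^2(Q)}$. This proves the estimate, and the argument also applies to $(1-\theta)I+\theta a$ for $\theta\in[0,1]$. For $\theta=0$ the operator is onto by separation of variables, so the method of continuity completes the proof.
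\end{proof}

In particular, \eqref{phi} has a unique solution $\phi\in H^2(Q)\subset C(\overline Q)$. Indeed, $f:=\phi-y$ has to solve $\dv(a\nabla f)=-\dv(ae_n)$, whence
\begin{equation}\label{f}
\|f\|_{H^2(Q)}\le C\|D^2Z\|_{L^2(Q)}\,.
\end{equation}
The function $\psi=\phi\circ\Theta^{-1}$ is harmonic in $\Omega$ and continuous in $\overline\Omega$. By the maximum principle it is unique and satisfies $0\le\psi\le1$. The next lemma shows that $\nabla\phi$ is a pointwise multiplier of $H^1(Q)$.

\begin{lem}\label{L2}
We have $\|\nabla\phi\|_{L^\infty(Q)}\le C$, and $\|\,|D^2\phi|\,h\|_{L^2(Q)}\le C\|h\|_{H^1(Q)}$ for all $h\in H^1(Q)$.
\end{lem}

\begin{proof}[{\bf Proof}]
Let $\rho$ be the minimum of $1$ and the distance to the edge $\partial G\times\{0,1\}$. We first use a barrier to show that, for some $\beta\in(0,\alpha]$ depending only on $D$, $r$, and $\kappa$,
\begin{equation}\label{decay}
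|f|\le C\rho^{1+\beta}\quad\text{in }Q\,.
\end{equation}
Let $P_0=(x_0,y_0)$ be a point of the edge, and set $\xi_0:=\Theta(P_0)$ and
$$
\ell(x,z):=1+z-\nabla_xZ(P_0)\cdot(x-x_0)\,.
$$
Since $Z=y-1$ on the lateral boundary, \eqref{Z} gives
\begin{equation}\label{ell}
|\ell(\Theta(P))-y|\le C|P-P_0|^{1+\alpha}\,,\qquad P=(x,y)\in\overline Q\,.
\end{equation}
Consequently, $|\psi-\ell|\le C|\xi-\xi_0|^{1+\alpha}$ at all points $\xi\in\partial\Omega$.

The tangent cone of $\Omega$ at $\xi_0$ is the image of a right-angled wedge under $D\Theta(P_0)$. By \eqref{Z} it is contained in a wedge $W$ of a fixed opening $\theta_0<\pi$, and $\operatorname{dist}(\xi-\xi_0,W)\le C|\xi-\xi_0|^{1+\alpha}$ for $\xi\in\Omega$ near $\xi_0$. Let $W_\tau$ be the open cone of vectors that make an angle less than $\tau$ with some vector of $W$. We fix $\tau$ so small that $W_{2\tau}$ covers less than half of the unit sphere. There is then a uniform radius $t_0>0$ such that $(\Omega-\xi_0)\cap B_{t_0}(0)\subset W_\tau$.

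By the Faber-Krahn inequality on the sphere \cite{FH}, the first Dirichlet eigenvalue of the cross-section of $W_{2\tau}$ exceeds that of a hemisphere. Hence $W_{2\tau}$ carries a positive harmonic function $H$ that is homogeneous of a degree $1+\beta_0>1$. Put $\beta:=\min\{\alpha,\beta_0\}$. The function $b:=H^{(1+\beta)/(1+\beta_0)}$ is superharmonic, and it is comparable to $|\xi|^{1+\beta}$ on $\overline{W_\tau}$. Since $\psi$ is bounded, we have $|\psi-\ell|\le Cb(\cdot-\xi_0)$ on the whole boundary of $\Omega\cap B_{t_0}(\xi_0)$. By the maximum principle this inequality also holds inside. Together with \eqref{ell} and $|f|\le1$, it yields \eqref{decay}.

Next, let $P\in\overline Q$ lie outside the edge, and let $t:=c\rho(P)$. Here $c>0$ is a small constant, chosen so that $B_{4t}(P)$ meets at most one face of $Q$. Recall that $f$ vanishes on $\partial Q$. We apply the local $C^{1,\alpha}$-estimates for equations in divergence form \cite[Thm.~8.32, Cor.~8.36]{GT}, rescaled to $B_{4t}(P)$, to
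$$
\dv(a\nabla f)=-\dv\big((a-a(P))e_n\big)\,.
$$
In view of \eqref{decay}, this gives
$$
\|\nabla f\|_{L^\infty(Q_{2t}(P))}\le C\big(t^{-1}\|f\|_{L^\infty(Q_{4t}(P))}+t^\alpha\big)\le C\,,
$$
which is the first assertion. It follows that $|a:D^2f|\le C|D^2Z|$. The local $W^{2,p}$-estimates \cite[Thms.~9.11, 9.13, Lem.~9.16]{GT}, together with \eqref{Z} and $\beta\le1-n/p$, now yield
$$
\|D^2\phi\|_{L^p(Q_t(P))}\le C\big(t^{-2}\|f\|_{L^p(Q_{2t}(P))}+1\big)\le Ct^{\beta-1+n/p}\,.
$$
On $Q_t(P)$, Sobolev's inequality reads $\|h\|_{L^{2p/(p-2)}}\le Ct^{-n/p}(\|h\|_{L^2}+t\|\nabla h\|_{L^2})$. Hence
$$
\|\,|D^2\phi|\,h\|_{L^2(Q_t(P))}\le C\big(\|\rho^{\beta-1}h\|_{L^2(Q_t(P))}+\|\nabla h\|_{L^2(Q_t(P))}\big)\,.
$$
We sum the squares over a Whitney covering of $Q$ by such sets with bounded overlap. It remains to observe that $\|\rho^{\beta-1}h\|_{L^2(Q)}\le C\|h\|_{H^1(Q)}$. This follows from H\"older's inequality in the two-dimensional sections normal to the edge. There $\rho^{\beta-1}$ lies in $L^q$ for some $q>2$, and $H^1$ embeds in all Lebesgue spaces with finite exponent.
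\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P}}]
By \eqref{Zm} and Lemma~\ref{L2}, every smooth function $\mathsf m$ of $(\nabla Z,\nabla\phi)$, defined where $\partial_yZ>0$, satisfies
\begin{equation}\label{mult}
\|\mathsf m\,h\|_{H^j(Q)}\le C\|h\|_{H^j(Q)}\,,\qquad j=0,1\,.
\end{equation}
Since $\nabla\psi\circ\Theta$ is such a function, $\psi\in H^2\cap W^{1,\infty}(\Omega)$. The vertical component of the Maxwell stress is the vector field
$$
\Sigma:=\big(2\,\partial_z\psi\,\nabla_x\psi\,,\ |\partial_z\psi|^2-|\nabla_x\psi|^2\big)\in H^1\cap L^\infty(\Omega)\,,
$$
and $\dv\Sigma=2\,\partial_z\psi\,\Delta\psi=0$. On the graph of $v$ we have $\nabla_x\psi=-\partial_z\psi\,\nabla v$, so that $\Sigma\cdot(-\nabla v,1)=g:=g_\e(v)$. We thus obtain the Rellich identity
\begin{equation}\label{rel}
\int_Gg(x)\,\Phi(x,v(x))\,\rd x=\int_\Omega\Sigma\cdot\nabla\Phi\,\rd(x,z)
\end{equation}
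for every Lipschitz function $\Phi$ that vanishes on the bottom and on the lateral boundary of $\Omega$.

Set $B:=\partial_yZ\,(D\Theta)^{-1}(\Sigma\circ\Theta)$. This is a smooth function of $(\nabla Z,\nabla\phi)$, and it is quadratic in $\nabla\phi$. The preceding computation and \eqref{rel} with $\Phi\circ\Theta=E\chi$ give two representations of the force:
\begin{equation}\label{two}
g=B_n(\cdot,1)\,,\qquad \int_Gg\,\chi\,\rd x=\int_QB\cdot\nabla E\chi\,\rd(x,y)\,,\quad\chi\in C_c^\infty(G)\,.
\end{equation}

For fixed $\e$, the map $v\mapsto a$ is of class $C^1$ with values in the algebra $W^{1,p}(Q)$. By Lemma~\ref{L1}, so is $v\mapsto\phi\in H^2(Q)$. Therefore $v\mapsto B\in L^1(Q)$ and $v\mapsto g\in L^1(G)$ are of class $C^1$ as well. We indicate the derivative in a direction $w\in X_r$ by a dot. Then $\dot Z=Ew$, and $\dot\phi\in H^2\cap H_0^1(Q)$ satisfies
$$
\dv(a\nabla\dot\phi)=-\dv(\mathsf m_1\nabla Ew)\,,\qquad \dot B=\mathsf m_2\nabla Ew+\mathsf m_3\nabla\dot\phi\,,
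$$
with matrices $\mathsf m_i$ as in \eqref{mult}. We use the energy estimate if $j=0$ and Lemma~\ref{L1} if $j=1$. Together with \eqref{mult} and \eqref{E}, they give
$$
\|\dot B\|_{H^j(Q)}\le C\|Ew\|_{H^{1+j}(Q)}\le C\|w\|_{Y_{j+1/2}}\,,\qquad j=0,1\,.
$$
Differentiating the first identity in \eqref{two} and using the trace theorem, we get
$$
\|\dot g\|_{H^{1/2}(G)}\le C\|w\|_{Y_{3/2}}\,.
$$
Differentiating the second one and applying \eqref{E} to $\chi$, we get
$$
\|\dot g\|_{Y_{-1/2}}\le C\|w\|_{Y_{1/2}}\,.
$$
Now $Y_\theta=H^\theta(G)$ for $-1\le\theta<1/2$, and the spaces $H^\theta(G)$, defined by restriction from $\R^d$, form a complex interpolation scale \cite{Triebel}. The constants in these statements depend only on the boundary charts. As $X_r$ is dense in $Y_{1/2}$ and in $Y_{3/2}$, interpolation of the linear map $w\mapsto\dot g$ yields $\|\dot g\|_{Y_\sigma}\le C\|w\|_{Y_{\sigma+1}}$ for $|\sigma|<1/2$. In the original variables this is \eqref{der}, because
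$$
|w|_{\sigma+1}^2=|w|_\sigma^2+\e^2|A^{1/2}w|_\sigma^2\le(\mu_1^{-1}+\kappa^{-2})\,|A^{1/2}w|_\sigma^2\,.
$$
Integration along segments in $S_r(\kappa)$ gives \eqref{lip}.

Finally, we have $\partial_yZ(\cdot,1)=1+v+\delta\Lambda v$, and so
$$
g=\big(1+|\nabla v|^2\big)\,\frac{(1+\partial_yf(\cdot,1))^2}{(1+v+\delta\Lambda v)^2}\,.
$$
All the terms here are bounded, and the denominator is bounded from below. Hence $|g-(1+v)^{-2}|\le C(|\nabla v|+|\Lambda v|+|\partial_yf(\cdot,1)|)$. By \eqref{f} and the trace theorem,
$$
\|g-(1+v)^{-2}\|_{L^2(G)}\le C\big(\|\Lambda v\|_{L^2(G)}+\|D^2Z\|_{L^2(Q)}\big)\le C\big(\|\Lambda v\|_{L^2(G)}+\|\Lambda^2v\|_{L^2(G)}\big)\,.
$$
Since $\Lambda$ corresponds to $\e A^{1/2}$, this proves \eqref{cons}.
\end{proof}

We return to the original variables and note two consequences. First, $g_\e(0)=1$, so \eqref{lip} shows that $g_\e$ is bounded from $S_r(\kappa)$ into $X_\sigma$. Second, $g_\e'(v)$ extends to $X_{\sigma+1}$, and
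\begin{equation}\label{strong}
v\longmapsto g_\e'(v)w\ \text{ is continuous from }S_r(\kappa)\text{ into }X_\sigma\text{ for each }w\in X_{\sigma+1}\,.
\end{equation}
Indeed, for $w\in X_r$ this map is continuous into $L^1(D)$ and bounded in $X_{\sigma'}$ for $\sigma<\sigma'<1/2$, and $X_{\sigma'}$ embeds compactly in $X_\sigma$. The general case follows by density.

\medskip

We now turn to the wave equation. Let $\sigma:=s-2$ and $|\cdot|:=|\cdot|_\sigma$, and write $'$ for $\partial_t$. We equip $X_{s-1}\times X_{s-2}$ with the norm $[w_0,w_1]:=(|A^{1/2}w_0|^2+|w_1|^2)^{1/2}$. The operator $\mathcal A(w_0,w_1):=(w_1,-Aw_0-\nu w_1)$, with domain $X_s\times X_{s-1}$, generates a contraction semigroup on this space. The semigroup decays exponentially if $\nu>0$.

Let $F:[0,T]\to X_\sigma$ be Lipschitz continuous. By \cite[Sect.~4.2]{Pazy}, the problem $u''+\nu u'+Au=F$ with initial values in $X_s\times X_{s-1}$ has a unique solution with the regularity stated in \eqref{class}. It satisfies
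\begin{equation}\label{duh}
(u',u'')(t)=e^{t\mathcal A}(u',u'')(0)+\int_0^te^{(t-\tau)\mathcal A}(0,F'(\tau))\,\rd\tau\,,
\end{equation}
where $u''(0)=F(0)-Au^0-\nu u^1$. Put $N:=[u',u'']$ and $c_\nu:=2+\nu\mu_1^{-1/2}$. From \eqref{duh} and $Au=F-u''-\nu u'$ we obtain
\begin{equation}\label{lin}
N(t)\le N(0)+\int_0^t|F'|\,\rd\tau\,,\qquad
|Au(t)|\le|F(0)|+c_\nu\Big(N(0)+\int_0^t|F'|\,\rd\tau\Big)\,.
\end{equation}

Suppose that $u$ is a solution of \eqref{u}-\eqref{psi} that stays in $S_r(\kappa)$ on $[0,T]$, where $r\le s$. By \eqref{lip}, $F:=-\lambda g_\e(u)$ is Lipschitz continuous in time, with $|F'|\le\lambda LN$. Thus \eqref{lin} and Gronwall's lemma give
\begin{equation}\label{apr}
N(t)\le N(0)e^{\lambda Lt}\,,\qquad |Au(t)|\le\lambda|g_\e(u^0)|+c_\nu N(0)e^{\lambda Lt}\,,\qquad t\in[0,T]\,.
\end{equation}
If $\tilde u$ is another such solution, then \eqref{lip} and Duhamel's formula give
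\begin{equation}\label{stab}
[u-\tilde u,u'-\tilde u'](t)\le e^{\lambda Lt}\,[u-\tilde u,u'-\tilde u'](0)\,.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{T1} and Theorem~\ref{T2}(i)}]
Uniqueness follows from \eqref{stab}. To prove existence, we set
$$
N_0:=[u^1,-\lambda g_\e(u^0)-Au^0-\nu u^1]\,,\qquad R:=\lambda|g_\e(u^0)|+c_\nu(N_0+1)\,.
$$
Let $\mathcal K$ be the set of all functions $v:[0,T]\to X_s$ such that
$$
v(0)=u^0\,,\qquad |Av(t)|\le R\,,\qquad |A^{1/2}(v(t)-v(\tau))|\le R\,|t-\tau|\,,\qquad t,\tau\in[0,T]\,.
$$
This set contains the constant function $u^0$. It is complete for the metric $\sup_t|A^{1/2}(v_1-v_2)|$, since balls of $X_s$ are closed in $X_{s-1}$. As $s-1>d/2$, we have $\|v(t)-u^0\|_{L^\infty}\le CRT$. Hence there is $\kappa$ such that all $v\in\mathcal K$ take their values in $S_s(\kappa)$ when $T$ is small. With $L$ corresponding to this $\kappa$, we require in addition that $\lambda LRT\le1$.

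For $v\in\mathcal K$, let $\Gamma v$ be the solution of the linear problem with $F=-\lambda g_\e(v)$ and initial values $(u^0,u^1)$. By \eqref{lip} we have $|F'|\le\lambda LR$, so that $\Gamma v\in\mathcal K$ by \eqref{lin}. Duhamel's formula and \eqref{lip} show that $\Gamma$ is Lipschitz continuous with constant $\lambda LT\le1/R\le1/2$. Its fixed point is a solution. The time $T$ depends only on an upper bound for
$$
\|u^0\|_s+\|u^1\|_{s-1}+\frac1{\min(1+u^0)}
$$
and on the parameters. This proves (i). If both alternatives in (ii) fail, then $u$ stays in some set $S_r(\kappa)$ on $[0,T_m^\e)$. By \eqref{apr} the quantity above then remains bounded along the solution, which can thus be continued beyond $T_m^\e$. This proves (ii).

For (iii), choose $r\in(1+d/2,s)$ and $\kappa$ such that the compact set $u([0,T])$ lies in $S_r(\kappa)$. As long as $u_k$ stays in $S_r(\kappa)$, it is bounded in $X_s$ by \eqref{apr}, and $u_k-u$ tends to zero in $X_{s-1}$ by \eqref{stab}. By interpolation, $u_k-u$ then tends to zero in $X_r$, uniformly in time. For large $k$, the solution $u_k$ therefore cannot leave $S_r(\kappa)$ before time $T$, and it exists on $[0,T]$ by (ii). Owing to \eqref{strong}, the derivative of $F_k:=-\lambda g_\e(u_k)$ is $-\lambda g_\e'(u_k)u_k'$, and likewise for $F:=-\lambda g_\e(u)$. Hence
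$$
|F_k'-F'|\le\lambda L\,|A^{1/2}(u_k'-u')|+\lambda\,\big|\big(g_\e'(u_k)-g_\e'(u)\big)u'\big|\,.
$$
The last term tends to zero in $L^1(0,T)$ by \eqref{strong} and dominated convergence. Applying \eqref{lin} to $u_k-u$ and using Gronwall's lemma, we obtain (iii).

It remains to prove Theorem~\ref{T2}(i). Let $\|e^{t\mathcal A}\|\le Me^{-\omega t}$ with $\omega>0$. Since $u_{\rm lin}(t)\to0$ in $X_s$, the closure of the orbit of $u_{\rm lin}$ is a compact subset of some $S_s(\kappa)$. Let $\lambda\le\min\{1,\omega/(2LM)\}$. As long as $u$ stays in $S_s(\kappa)$, formula \eqref{duh} gives
$$
N(t)\le Me^{-\omega t}N(0)+\frac\omega2\int_0^te^{-\omega(t-\tau)}N(\tau)\,\rd\tau\,.
$$
Hence $N(t)\le Ce^{-\omega t/2}$ and $|F'(t)|\le C\lambda e^{-\omega t/2}$, with $C$ independent of $\lambda$. Applying \eqref{lin} to $u-u_{\rm lin}$, we find $|A(u-u_{\rm lin})|\le C\lambda$. For small $\lambda$, the solution thus keeps a positive distance from the boundary of $S_s(\kappa)$, and it is global. Finally, $u'$, $u''$, and $F'$ decay exponentially in $X_\sigma$, so $Au=F-u''-\nu u'$ converges exponentially in $X_\sigma$. The limit of $u(t)$ belongs to $S_s(\kappa)$ and is a steady state by \eqref{lip}.
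\end{proof}

\section{Finite Time Singularities: Proof of Theorem~\ref{T2}($\mathrm{ii}$)}\label{S3}

The force has no obvious pointwise lower bound, because high parts of the membrane are screened by lower ones. The following inequality bounds it from below in the mean, with constants that do not depend on the membrane.

\begin{lem}\label{L3}
Let $v\in X_s$ with $\min v>-1$, and let $\chi$ be a Lipschitz function on $\overline D$ that vanishes on $\partial D$. If $k\in C^1([0,1])$ satisfies $k(0)=0$ and $k'>0$, then
\begin{equation}\label{key}
k(1)\int_D\chi^2g_\e(v)\,\rd x\ \ge\ \Big(\int_0^1(k')^{1/3}\Big)^3\int_D\frac{\chi^2}{(1+v)^2}\,\rd x-4\e^2\Big(\int_0^1\frac{k^2}{k'}\Big)\int_D|\nabla\chi|^2\,\rd x\,.
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
We work in the stretched variables of Section~\ref{S2}, in which \eqref{key} takes the same form without the factor $\e^2$. For small $\tau>0$, the function $\psi(x,z+\tau)-\psi(x,z)$ is harmonic in $\{-1<z<v(x)-\tau\}$. It equals $\tau$ on the lateral boundary. It is nonnegative on the top and on the bottom, since $0\le\psi\le1$. By the maximum principle, $\partial_z\psi\ge0$ in $\Omega$.

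We now use \eqref{rel} with $\Phi=\chi^2k(\psi)$. Since $\Sigma\cdot\nabla\psi=\partial_z\psi\,|\nabla\psi|^2$, Young's inequality gives
\begin{align*}
\Sigma\cdot\nabla\Phi&=\partial_z\psi\,\Big(\chi^2k'(\psi)|\nabla\psi|^2+4\chi\,k(\psi)\,\nabla\chi\cdot\nabla_x\psi\Big)\\
&\ge\chi^2k'(\psi)(\partial_z\psi)^3-4|\nabla\chi|^2\,\frac{k(\psi)^2}{k'(\psi)}\,\partial_z\psi\,.
\end{align*}
Along each vertical segment $\psi$ increases from $0$ to $1$. The integral of the last term with respect to $z$ is therefore $4|\nabla\chi|^2\int_0^1k^2/k'$. For the other term, H\"older's inequality yields
$$
\int_0^1(k')^{1/3}=\int_{-1}^{v}k'(\psi)^{1/3}\,\partial_z\psi\,\rd z\le(1+v)^{2/3}\Big(\int_{-1}^{v}k'(\psi)(\partial_z\psi)^3\,\rd z\Big)^{1/3}\,.
$$
Integration with respect to $x$ gives \eqref{key}.
\end{proof}

We need two choices of $k$. The choice $k(\theta)=\theta$ gives
\begin{equation}\label{k1}
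\int_D\chi^2g_\e(v)\,\rd x\ge\int_D\frac{\chi^2}{(1+v)^2}\,\rd x-\frac43\,\e^2\int_D|\nabla\chi|^2\,\rd x\,,
\end{equation}
which is useful for small $\e$. For general $\e$, we take $l>0$, put $b:=1/(e^l-1)$, and choose
$$
k(\theta):=(1+b-\theta)^{-2}-(1+b)^{-2}\,.
$$
Then $k(1)\le e^{2l}$, $\int_0^1(k')^{1/3}=2^{1/3}l$, and $\int_0^1k^2/k'\le l/2$. Consequently,
\begin{equation}\label{k2}
\int_D\chi^2g_\e(v)\,\rd x\ge2l\,e^{-2l}\int_D\Big(\frac{l^2\chi^2}{(1+v)^2}-\e^2|\nabla\chi|^2\Big)\,\rd x\,,\qquad l>0\,.
\end{equation}
The free parameter $l$ allows the first term to dominate, whatever the aspect ratio.

\begin{proof}[{\bf Proof of Theorem~\ref{T2}(ii)}]
Let $\zeta>0$ satisfy $A\zeta=\mu_1\zeta$ and $\int_D\zeta\,\rd x=1$. We set
$$
l^2:=4|D|\big(1+\e^2\|\nabla\zeta\|_{L^2}^2\big)\,,\qquad \lambda^*:=\mu_1\|\zeta\|_{L^\infty}\,\frac{e^{2l}}{l}\,,
$$
and take $\lambda\ge\lambda^*$. The function $m(t):=\int_D\zeta\,(1+u(t))\,\rd x$ is positive and of class $C^2$, and
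\begin{equation}\label{m}
m''+\nu m'=\mu_1(1-m)-\lambda\int_D\zeta\,g_\e(u)\,\rd x\,.
\end{equation}
If $m\ge2$, the right-hand side is at most $-\mu_1$. If $m\le2$, we use H\"older's inequality twice to get
$$
\frac1{|D|}\le\Big(\int_D\zeta^{4/3}\,\rd x\Big)^3\le m^2\int_D\frac{\zeta^2}{(1+u)^2}\,\rd x\le4\int_D\frac{\zeta^2}{(1+u)^2}\,\rd x\,.
$$
Then \eqref{k2} with $\chi=\zeta$ and the choice of $l$ give $\int_D\zeta^2g_\e(u)\,\rd x\ge2le^{-2l}$. Hence $\lambda\int_D\zeta\,g_\e(u)\,\rd x\ge2\mu_1$, and the right-hand side of \eqref{m} is again at most $-\mu_1$.

We have shown that $m''+\nu m'\le-\mu_1$ on $[0,T_m^\e)$. Integrating twice and using $\nu m\ge0$, we arrive at
\begin{equation}\label{end}
0<m(t)\le m(0)+\big(m'(0)+\nu m(0)\big)\,t-\frac{\mu_1}2\,t^2\,,\qquad t\in[0,T_m^\e)\,.
\end{equation}
Therefore $T_m^\e$ is finite.
\end{proof}

\section{Small Aspect Ratio Limit: Proof of Theorem~\ref{T3} and Theorem~\ref{T4}}\label{S4}

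In this section $\e\le1/2$, and $C$ denotes constants independent of $\e$. For $0\le\sigma<1/2$ we shall use the inequalities
\begin{equation}\label{norms}
\|w\|_0+\e^\sigma\|w\|_\sigma\le2|w|_\sigma\le C\|w\|_\sigma\,.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
Let $\sigma:=s-2\ge0$, and choose $\kappa$ such that $2\kappa\le1+u_0\le1/(2\kappa)$ on $[0,T]\times\overline D$. For small $\e$ we have $u^0\in S_s(\kappa)$. Let $J_\e$ be the largest subinterval of $[0,T]$ containing $0$ on which $u_\e$ exists and belongs to $S_s(\kappa)$.

The constant $L$ does not depend on $\e$. By \eqref{lip} and \eqref{norms}, both $|g_\e(u^0)|_\sigma$ and $N(0)$ are bounded independently of $\e$. Thus \eqref{apr} and \eqref{norms} give
\begin{equation}\label{unif}
\|u_\e(t)\|_2+\e^\sigma\|u_\e(t)\|_s\le C\,,\qquad t\in J_\e\,.
\end{equation}
It then follows from \eqref{cons} that
$$
\|g_\e(u_\e)-(1+u_0)^{-2}\|_0\le C\e+C\|u_\e-u_0\|_0\quad\text{on }J_\e\,.
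$$
The energy estimate for $u_\e-u_0$ and Gronwall's lemma yield \eqref{rate} on $J_\e$. Combining this with \eqref{unif}, we obtain, on $J_\e$,
$$
\|u_\e-u_0\|_{L^\infty}\le C\|u_\e-u_0\|_{3/2}\le C\e^{1/2}\,,\qquad \e\|u_\e\|_s\le C\e^{1/2}\,.
$$
For small $\e$, the solution therefore stays away from the boundary of $S_s(\kappa)$. By Theorem~\ref{T1}(ii), this implies $J_\e=[0,T]$.
\end{proof}

For Theorem~\ref{T4} we need the following facts, which hold for $d\le7$, see \cite{GG,EGG}. For each $\lambda\in(0,\lambda_0]$, the problem
$$
AU=-\lambda(1+U)^{-2}\,,\qquad U>-1\,,
$$
has a maximal solution $U_\lambda\in C^\infty(\overline D)$. The first eigenvalue of $A-2\lambda(1+U_\lambda)^{-3}$ is positive for $\lambda<\lambda_0$ and vanishes for $\lambda=\lambda_0$. Testing with the eigenfunction at $\lambda_0$, as we do below, goes back to \cite{Lacey}.

\begin{proof}[{\bf Proof of Theorem~\ref{T4}}]
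(i) Put $h_*:=1+U_{\lambda_0}$ and $h:=1+u$. Let $\zeta>0$ be a solution of $A\zeta=2\lambda_0h_*^{-3}\zeta$, and define $m:=\int_D\zeta h\,\rd x$. Writing $u=(h-h_*)+U_{\lambda_0}$, we find
\begin{equation}\label{m2}
-(m''+\nu m')=\lambda_0\int_D\zeta\Big(\frac{2h}{h_*^3}-\frac3{h_*^2}\Big)\,\rd x+\lambda\int_D\zeta\,g_\e(u)\,\rd x\,.
\end{equation}
The function $\chi:=\min\{\sqrt\zeta,\zeta/\sqrt\e\}$ is Lipschitz continuous and satisfies $\chi^2\le\zeta$, with equality on $D_\e:=\{\zeta\ge\e\}$. By Hopf's lemma, $\zeta$ is comparable to the distance to $\partial D$. Hence
$$
\int_D|\nabla\chi|^2\,\rd x\le C|\log\e|\,,\qquad \int_{D\setminus D_\e}\zeta\,\rd x\le C\e^2\,.
$$
Let $\bar\lambda:=\lambda_0+K\e^2|\log\e|$, and assume that $\bar\lambda\le2\lambda_0$. For $\lambda\ge\bar\lambda$, the nonnegativity of $g_\e$ and \eqref{k1} give
$$
\lambda\int_D\zeta\,g_\e(u)\,\rd x\ge\bar\lambda\int_{D_\e}\frac{\zeta}{h^2}\,\rd x-C\e^2|\log\e|\,.
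$$
By the inequality between arithmetic and geometric means,
$$
2\lambda_0hh_*^{-3}+\bar\lambda h^{-2}\ge3(\lambda_0^2\bar\lambda)^{1/3}h_*^{-2}\,.
$$
We use this on $D_\e$, and we use $h>0$ on $D\setminus D_\e$. Then \eqref{m2} yields
$$
-(m''+\nu m')\ge3\lambda_0\Big(\big(\bar\lambda/\lambda_0\big)^{1/3}-1\Big)\int_{D_\e}\frac{\zeta}{h_*^2}\,\rd x-C\e^2|\log\e|\,,
$$
where $C$ depends only on $D$. If we first choose $K$ large and then $\e_0$ small, the right-hand side is a positive constant for each $\e<\e_0$. We conclude as in \eqref{end} that $T_m^\e<\infty$.

(ii) Let $U:=U_\lambda$ and $q:=2\lambda(1+U)^{-3}$, so that $A-q$ is an isomorphism from $X_2$ onto $X_0$. We fix $r\in(2,5/2)$, $\sigma:=r-2$, and $\kappa:=\min(1+U)/2$. Given $R>0$ and a sufficiently small $\e$, the set
$$
\mathcal K:=\{v\in X_r\,;\ \|v-U\|_2\le R\e\,,\ \e\|v\|_r\le1\}
$$
contains $U$ and lies in $S_r(\kappa)$. It is convex, and it is compact in $X_2$. For $v\in\mathcal K$ we define $\Gamma v$ by
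$$
(A-q)\Gamma v=-\lambda g_\e(v)-qv\,.
$$
By \eqref{lip} with exponent $0$, the map $\Gamma$ is continuous for the topology of $X_2$. Moreover,
$$
(A-q)(\Gamma v-U)=-\lambda\big(g_\e(v)-(1+v)^{-2}\big)+O\big(|v-U|^2\big)\,.
$$
Thus \eqref{cons} gives $\|\Gamma v-U\|_2\le C_1(\e+R^2\e^2)$, where $C_1$ does not depend on $R$ as long as $R\e$ is small. We take $R:=2C_1$, so that $\|\Gamma v-U\|_2\le R\e$ for small $\e$.

Next, $A\Gamma v=-\lambda g_\e(v)+q(\Gamma v-v)$. It follows from \eqref{lip} and \eqref{norms} that $|A\Gamma v|_\sigma\le C$, whence $\e\|\Gamma v\|_r\le C\e^{1-\sigma}\le1$ for small $\e$. Therefore $\Gamma$ maps $\mathcal K$ into itself, and Schauder's theorem provides a fixed point $v$. It satisfies $Av=-\lambda g_\e(v)$, so it is a steady state. By Proposition~\ref{P}, it belongs to $X_s$ for every $s<5/2$.
\end{proof}

\end{document}
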